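\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Complete and stable random descriptors in multidimensional Size Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{\mathcal X(n,\Delta)}
\newcommand{\D}{\mathcal D}
\newcommand{\bx}{\operatorname{Box}}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{oss}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Size functions count the connected components of the sublevel sets of an
$\R^k$-valued function, but forget how these components are attached to one
another. We prove that the whole system of components has a concise, complete and
stable description, provided that the description is allowed to be random. From a
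$k$-filtered graph of size $n$ we sample a filtered graph of size $\tilde O(n)$.
Its law barely changes when the input moves by $1$ in the interleaving distance,
and yet one sample determines the input to within $\tilde O(\sqrt n)$. The
exponent $1/2$ is optimal. It follows that the interleaving distance has Euclidean
distortion $\tilde\Theta(\sqrt n)$ for every fixed $k$. It also follows that
approximating this distance within $\tilde O(\sqrt n)$ admits statistical
zero-knowledge proofs, and hence is not NP-hard unless the polynomial hierarchy
collapses. The last conclusion extends to the Gromov--Hausdorff distance between
metric trees, for which the best known approximation ratio is linear.
\end{abstract}

\section*{Introduction}

In Size Theory a shape is a topological space carrying a function with values in
$\R^k$, and two shapes are compared through the \emph{natural pseudo-distance}
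\cite{FM}. As this quantity is hard to evaluate, one studies descriptors built from
the connected components of the sublevel sets. Cerri, Frosini and Landi \cite{CFL}
set the goal of a concise, complete and stable descriptor in the multidimensional
case. By slicing the parameter space along lines, they reached this goal for the
\emph{size function}, and obtained the \emph{matching distance}. However, the size
function only counts components. Shapes with the same size function can be
arbitrarily far apart.

The object that retains all the information about components is the
\emph{persistent set}: it consists of the components of each sublevel set,
together with the maps induced by inclusion. For $k=1$ it is the merge tree.
Persistent sets are compared by the \emph{interleaving distance} $d_I$
\cite{MBW,Les}, which lies between the matching distance and the natural
pseudo-distance.

Much less is known at this level. For persistence modules, Carlsson and Zomorodian
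\cite{CZ} ruled out complete discrete invariants. The matching distance can be
computed in polynomial time for $k=2$ \cite{KLO}, whereas approximating $d_I$
within a factor smaller than $3$ is NP-hard, both for modules \cite{BBK} and for
merge trees \cite{AFNSW}. For merge trees and for the Gromov--Hausdorff distance
between metric trees, Agarwal et al.\ \cite{AFNSW} give polynomial-time
approximations with ratio $O(n)$, and with ratio $O(\sqrt n)$ for edges of unit
length. Whether NP-hardness could extend as far as these ratios has been open.
Embeddings into Hilbert space, which are what kernel methods require, have been
studied for persistence diagrams \cite{CB,MV,BG}. These, too, only count
components.

Our main result is a concise, complete and stable descriptor of the persistent set
itself, for every fixed $k$ (Theorem \ref{main}). The descriptor is a random
filtered graph. If the input has size $n$ and the noise level is $\sigma$, then
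the sample has size $\tilde O(n)$ and is within distance $\tilde O(\sigma)$ of the
input with high probability. Its law is a Lipschitz function of the input, with
constant $\tilde O(\sqrt n/\sigma)$. Here $\tilde O$ hides a power, depending on
$k$, of the logarithm of $n$, of $\sigma$ and of the range of the filtration. No
descriptor, random or not, can improve on the exponent $1/2$ (Theorem
\ref{lower}).

Two consequences follow. First, the least distortion with which the interleaving
distance embeds in Hilbert space is $\tilde\Theta(\sqrt n)$, with an exponent that
does not depend on $k$ (Theorem \ref{hilbert}). Second, approximating $d_I$ within
$\tilde O(\sqrt n)$ is a problem in $\mathrm{SZK}\subseteq\mathrm{AM}\cap
\mathrm{coAM}$ (Theorem \ref{szk}). In particular, neither of the two ratios of
\cite{AFNSW} can be matched by an NP-hardness result, unless the polynomial
hierarchy collapses (Corollary \ref{trees}). To our knowledge both consequences
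are new already for merge trees. We do not obtain a faster algorithm for $d_I$:
the descriptor is easy to sample, but we have no efficient way of comparing two
laws.

Adding noise to the filtration values does not work. Two graphs at small
interleaving distance may have entirely different vertices and edges, and the
noisy graph would reveal them. We therefore discard the given graph and draw a new
one, using only the persistent set. Several tools are borrowed.
\begin{itemize}
\item Hiding which of two close objects one started from is the idea of the
protocols of Goldreich, Micali and Wigderson for graphs \cite{GMW}, and of
Goldreich and Goldwasser for lattices \cite{GG}.
\item Each of our random choices is made with the exponential mechanism of
McSherry and Talwar \cite{MT}, which has been applied to spanning trees on a known
vertex set \cite{Pin,HT}. The square-root gain under composition is also familiar
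from differential privacy \cite{DRV}.
\item The dyadic boxes come from the binary tree mechanism \cite{DNPR,CSS}.
\end{itemize}
The new points are a matching between the components of two interleaved graphs,
which replaces the missing common vertex set, and a sampling scheme that stops
after $\tilde O(n)$ choices in any number of parameters.\\
\textbf{Outline.} Section \ref{defs} fixes the definitions. Section \ref{line}
matches the components of two interleaved graphs along a line. The descriptor is
built in Section \ref{constr}, and Section \ref{proofs} proves that it is stable
and complete. The example of Section \ref{example} shows that the result is
optimal. Section \ref{links} derives the consequences for embeddings and for
computational complexity, and Section \ref{concl} lists some open problems.

\section{Definition of size graph and interleaving distance}\label{defs}

The integer $k\ge1$ is fixed, and all constants may depend on it. For
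$p,q\in\R^k$ we write $p\preceq q$ if $p_l\le q_l$ for every $l$. For $t\in\R$ we
write $p+t$ for $p+(t,\dots,t)$.

\begin{definition}
A \emph{size graph} $X$ is a finite graph, possibly with multiple edges, in which
every vertex and edge has a \emph{grade} $g(\cdot)\in\R^k$, with
$g(v)\preceq g(e)$ whenever $v$ is an end of $e$. Its \emph{size} is the number of
vertices plus the number of edges. We denote by $X_p$ the subgraph of the vertices
and edges of grade $\preceq p$, and by $F_X(p)$ the set of its connected
components. The sets $F_X(p)$, with the maps $F_X(p)\to F_X(q)$ induced by
inclusion for $p\preceq q$, form the \emph{persistent set} of $X$.
\end{definition}

Size graphs are the usual discrete model of Size Theory (cf.\ \cite{FP}). A
one-critical filtered simplicial complex gives one by passing to its
$1$-skeleton. The value of the size function at $(p,q)$ is the cardinality of the
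image of $F_X(p)\to F_X(q)$.

\begin{definition}
An \emph{$\eps$-interleaving} between $X$ and $Y$ consists of maps
$$\alpha:F_X(p)\to F_Y(p+\eps),\qquad \beta:F_Y(p)\to F_X(p+\eps)\qquad(p\in\R^k)$$
that commute with the maps induced by inclusion, and such that $\beta\alpha$ and
$\alpha\beta$ are themselves induced by inclusion. The \emph{interleaving
distance} $d_I(X,Y)$ is the infimum of the $\eps\ge0$ for which an
$\eps$-interleaving exists.
\end{definition}

\begin{oss}
Changing each grade by at most $\eps$ in the max-norm changes a size graph by at
most $\eps$ in $d_I$. In the same way, $d_I$ is a lower bound for the natural
pseudo-distance. It dominates the matching distance by \cite{Lan}, applied to
homology in degree $0$.
\end{oss}

\begin{lemma}\label{criterion}
$X$ and $Y$ are $\eps$-interleaved if and only if there are maps $f$ from the
vertices of $X$ to those of $Y$, and $f'$ in the opposite direction, satisfying
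the following conditions and the symmetric ones:
\begin{itemize}
\item[(i)] $g(fv)\preceq g(v)+\eps$ for every vertex $v$ of $X$;
\item[(ii)] $fv$ and $fw$ are connected in $Y_{g(e)+\eps}$ for every edge $e=vw$
of $X$;
\item[(iii)] $v$ and $f'fv$ are connected in $X_{g(v)+2\eps}$ for every vertex $v$
of $X$.
\end{itemize}
\end{lemma}
\begin{proof}
Given $\alpha$, choose $fv$ in the image of the component of $v$ in $X_{g(v)}$.
Given $f$, let $\alpha$ send the component of $v$ to that of $fv$. Treat $\beta$
and $f'$ in the same way.
\end{proof}

For integers $n,\Delta\ge2$, let $\XX$ be the set of the connected size graphs of
size at most $n$ with grades in $\{1,\dots,\Delta\}^k$.

\begin{oss}\label{discrete}
On $\XX$ we have $d_I\le\Delta$. If $\eps<1/2$ and $p\in\Z^k$, then
$X_p=X_{p+2\eps}$, so an $\eps$-interleaving gives an isomorphism of persistent
sets. Hence either $F_X\cong F_Y$ or $d_I(X,Y)\ge1/2$.
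\end{oss}

We compare discrete probability laws by the Hellinger distance
$$H(P,P')=\|\sqrt P-\sqrt{P'}\|_2,\qquad H(P,P')^2=2-2\sum_o\sqrt{P(o)P'(o)}.$$
It is at most $\sqrt2$, and it is at least the total variation distance.

\section{Matching components along a line}\label{line}

\begin{definition}
Let $X\in\XX$. An \emph{element} of $X$ is a point $q\in\Z^k$, its
\emph{position}, together with some $z\in F_X(q)$. A vertex $v$ is regarded as an
element at position $g(v)$.
\begin{itemize}
\item Two elements \emph{meet at} $q$ if their positions are $\preceq q$ and they
lie in the same component of $X_q$.
\item For $p\in\Z^k$, $\mu_p(z,w)$ is the least integer $t$ such that $z$ and $w$
meet at $p+t$.
\item The \emph{depth} $\delta(z)$ of $z\in F_X(q)$ is the largest integer $d\ge0$
such that $z$ is in the image of $F_X(q-d)$.
\end{itemize}
\end{definition}

In this section $X,Y\in\XX$, and $(\alpha,\beta)$ is an $\eps$-interleaving between
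them, with $\eps\ge1$ an integer. We call elements $z$ of $X$ and $z'$ of $Y$
\emph{partners} if $z'=\alpha(z)$ or $z=\beta(z')$.

\begin{lemma}\label{partners}
If $z,z'$ are partners and $w,w'$ are partners, then
$|\mu_p(z,w)-\mu_p(z',w')|\le\eps$ for every $p\in\Z^k$.
\end{lemma}
\begin{proof}
In both cases of the definition, $\alpha(z)$ is the image of $z'$ under a map
induced by inclusion. The same holds for $w$. So if $z$ and $w$ meet at $q$, then
$z'$ and $w'$ meet at $q+\eps$. The converse is symmetric.
\end{proof}

The maps $\alpha$ and $\beta$ are in general far from injective. Nevertheless they
yield a bijection between almost all the elements on a line. The proof follows
K\"onig's proof of the Cantor--Bernstein theorem.

\begin{lemma}\label{matching}
Let $p\in\Z^k$, and let $a\le a'$ be integers. Let $V$ and $V'$ be the sets of the
elements of $X$ and of $Y$ with position $p+t$, where the \emph{height} $t$ is an
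integer in $[a,a']$. There is a bijection between a subset of $V$ and a subset of
$V'$ such that:
\begin{itemize}
\item[(i)] matched elements are partners, their heights differ by $\eps$, and
their depths differ by at most $2\eps$;
\item[(ii)] every unmatched element has depth less than $2\eps$ or height less
than $a+\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z\in V$ have height $t\ge a+\eps$ and depth $d\ge2\eps$. Choose a preimage
$z_0\in F_X(p+t-d)$ of $z$, and let $\theta(z)\in V'$ be the image of
$\alpha(z_0)$ in $F_Y(p+t-\eps)$. Then $\beta(\theta(z))=z$. Hence $\theta$ is
injective, and $z,\theta(z)$ are partners. By construction
$\delta(\theta(z))\ge d-2\eps$. Applying $\beta$ to a preimage of $\theta(z)$
shows that $\delta(\theta(z))\le d$.

Define $\theta$ symmetrically on the elements of $V'$ of height at least $a+\eps$
and depth at least $2\eps$. We obtain a partial injection of the finite set
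$V\sqcup V'$ that exchanges the two sides and lowers heights. It splits
$V\sqcup V'$ into disjoint chains $z,\theta(z),\theta^2(z),\dots$, each ending
where $\theta$ is undefined. In each chain, match the first element with the
second, the third with the fourth, and so on. Only the last element can remain
unmatched.
\end{proof}

\section{Construction of the descriptor}\label{constr}

Fix $n$, $\Delta$ and an integer $\sigma\ge1$. At the price of doubling $\Delta$,
we assume $\Delta=2^h-1$. We set $m=kh$, and call \emph{cells} the points of
$\{1,\dots,\Delta\}^k$.

\medskip\noindent\textbf{Dyadic boxes.}
For $1\le a\le\Delta$, let $2^{\operatorname{val}(a)}$ be the largest power of $2$
dividing $a$, and let $a^-=a-2^{\operatorname{val}(a)}$. Put $I(a)=(a^-,a]$ if
$a^->0$, and $I(a)=(-\infty,a]$ otherwise. For a cell $p$ we define
$$\bx(p)=\prod_{l=1}^kI(p_l),\qquad
\operatorname{stage}(p)=m-\sum_{l=1}^k\operatorname{val}(p_l)\in\{1,\dots,m\}.$$
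The \emph{parents} of $p$ are the cells obtained by replacing one coordinate $p_l$
with $p_l^-$, when $p_l^->0$.

\begin{lemma}\label{boxes}
(i) Every parent of $p$ is $\preceq p$ and has a smaller stage.
(ii) If $q\preceq p$, then $q\in\bx(p)$ or $q$ is $\preceq$ a parent of $p$.
(iii) Every point lies in $\bx(p)$ for at most $h^{k-1}$ cells $p$ of a given
stage.
\end{lemma}
\begin{proof}
If $a^->0$, then $\operatorname{val}(a^-)>\operatorname{val}(a)$, which gives (i).
Claim (ii) is immediate. Distinct cells with the same vector of valuations have
disjoint boxes, and at most $h^{k-1}$ such vectors have a given sum. This gives
(iii).
\end{proof}

\medskip\noindent\textbf{Parameters.}
Set
$$r_1=nh^{k-1}+1,\quad N=mr_1,\quad r_2=(n+N)h^{k-1}+1,\quad R=m(r_1+r_2).$$
Thus $R=O(nh^{2k})$. Let $L$ be the least positive integer such that, with
$K=\sigma L$ and $M=1+\Delta^k\big((4K+1)n+N^2\big)$,
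\begin{equation}\label{L}
RM\,e^{2-L}\le\frac1{100\,\sigma^2}.
\end{equation}
Then $L=O(\log(n\Delta\sigma))$. Finally, put $S=8mK$ and, for $0\le\tau\le m$,
$$a_\tau=4K(m-\tau),\qquad b_\tau=4K(m+\tau),\qquad c_\tau=S+(m-\tau)(S+2K).$$
Note that $a_\tau\le b_\tau\le S\le c_\tau$. The sequences $a_\tau$ and $c_\tau$
decrease, while $b_\tau$ increases.

\medskip\noindent\textbf{Rounds.}
The procedure takes $X\in\XX$ and performs $R$ \emph{rounds}. In each round there
is a list of options, each with a \emph{score}. The list always includes a
\emph{null option}, which has score $0$ and no effect. One option is drawn, with
probability proportional to $e^{\mathrm{score}/\sigma}$.

\medskip\noindent\textbf{First phase: choosing the vertices.}
This phase produces a list of elements $z_1,z_2,\dots$ of $X$, called
\emph{markers}. Each marker $z_i$ comes with a cell $p^i$. For $\tau=1,\dots,m$ in
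turn, we perform $r_1$ rounds. The non-null options are the pairs $(p,z)$, where
$p$ is a cell of stage $\tau$ and $z\in F_X(p+t)$ for an integer
$t\in[a_\tau,a_{\tau-1}]$. Let
$$\kappa(p,z)=\min\{\mu_p(z,z_i):\ p^i\preceq p\},$$
where the minimum runs over the markers chosen so far and $\min\emptyset=+\infty$.
The score of $(p,z)$ is
\begin{equation}\label{score}
\min\big\{\,\delta(z)-K,\ \ K-|t-a_\tau-2K|,\ \ \kappa(p,z)-b_\tau+K\,\big\}.
\end{equation}
If $(p,z)$ is drawn, then $z$ becomes the next marker, with cell $p$. At most $N$
markers are produced, and the position $q^i$ of $z_i$ satisfies
\begin{equation}\label{position}
p^i\preceq q^i\preceq p^i+S.
\end{equation}

\medskip\noindent\textbf{Second phase: choosing the edges.}
This phase produces a list of triples $(p,i,j)$, called \emph{links}, where $p$ is
a cell and $i,j$ are indices of markers. Two indices are \emph{joined at $p$} if
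they are connected by a path of links, among those chosen so far, whose cells are
all $\preceq p$. For $\tau=1,\dots,m$ in turn, we perform $r_2$ rounds. The
non-null options are the triples $(p,i,j)$ such that $p$ has stage $\tau$, $i<j$,
and $i,j$ are not joined at $p$. The score of $(p,i,j)$ is
$$c_\tau+K-\mu_p(z_i,z_j).$$
If this option is drawn, it becomes the next link.

\begin{definition}
The \emph{random descriptor} of $X$ at noise level $\sigma$ is the following size
graph $\tilde X$. It has a vertex $i$ of grade $p^i$ for each marker $z_i$. For
each link $(p,i,j)$ it has an edge $ij$, whose grade is the coordinatewise maximum
of $p+c_0$, $p^i$ and $p^j$. We denote the law of $\tilde X$ by $\D_X^\sigma$.
\end{definition}

The markers themselves are not part of the output. Each round has at most $M$
options. Options and scores are defined in terms of $F_X$ only, so $\D_X^\sigma$
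depends only on the isomorphism class of $F_X$.

\section{Stability and completeness}\label{proofs}

We begin with stability.

\begin{prop}\label{stability}
If $X,Y\in\XX$ are $\eps$-interleaved for an integer $\eps\ge1$, then
$$H(\D^\sigma_X,\D^\sigma_Y)\le\sqrt{2R}\;\frac{\eps}{\sigma}.$$
\end{prop}
\begin{proof}
Since $H\le\sqrt2$, we may assume $\eps\le\sigma$. Fix an interleaving. For each
cell $p$, of stage $\tau$ say, fix a matching as in Lemma \ref{matching} for the
interval $[a_\tau,a_{\tau-1}]$.

We use these to match the options of $X$ with those of $Y$. The null options are
matched. In the first phase, $(p,z)$ is matched with $(p,z')$ when $z$ is matched
with $z'$. In the second phase, each triple is matched with itself. Two sequences
of choices, one for $X$ and one for $Y$, are \emph{matched} if they are matched
term by term. A sequence is matched with at most one other. Matched sequences have
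the same cells $p^i$ and the same links, and their markers $z_i,z_i'$ are
partners.

Consider the round that follows two matched sequences. In the first phase, the
scores (\ref{score}) of matched options differ by at most $2\eps$, by Lemmas
\ref{partners} and \ref{matching}(i). By Lemma \ref{matching}(ii), an unmatched
option has score at most $-K+2\eps$, because of the first or the second term of
(\ref{score}). In the second phase the two lists of options coincide, and the
scores differ by at most $\eps$, by Lemma \ref{partners}.

Let $w_o,w'_o$ be the weights $e^{\mathrm{score}/\sigma}$ of a matched pair $o$ of
options, and put $W=\sum_ow_o$, $W'=\sum_ow'_o$. Because of the null option,
$W,W'\ge1$. By (\ref{L}), on each side the unmatched options have total weight at
most $Me^{2-L}\le\xi$, where $\xi=1/(100\sigma^2)$. Since
$|\log(w_o/w'_o)|\le2\eps/\sigma$, we have
$$\sum_o\sqrt{w_ow'_o}\ \ge\ \sum_o\frac{w_o+w'_o}{2\cosh(\eps/\sigma)}
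\ \ge\ \frac{\sqrt{WW'}}{\cosh(\eps/\sigma)}.$$
Therefore the probabilities $\pi_o,\pi'_o$ of the matched options satisfy
$$\sum_o\sqrt{\pi_o\pi'_o}\ \ge\ \frac1{(1+\xi)\cosh(\eps/\sigma)}
\ \ge\ e^{-\xi-\eps^2/(2\sigma^2)}\ \ge\ e^{-\eps^2/\sigma^2}.$$

By induction on the number of rounds,
$$\sum\sqrt{\Pr\nolimits_X(\rho)\Pr\nolimits_Y(\rho')}\ \ge\ e^{-R\eps^2/\sigma^2},$$
where the sum runs over the matched pairs $(\rho,\rho')$ of complete runs. Matched
runs have the same output. Grouping them by output and applying the
Cauchy--Schwarz inequality to each group gives
$$\sum_Z\sqrt{\D^\sigma_X(Z)\D^\sigma_Y(Z)}\ \ge\ e^{-R\eps^2/\sigma^2}
\ \ge\ 1-\frac{R\eps^2}{\sigma^2},$$
and the claim follows.
\end{proof}

We turn to completeness. Call a run \emph{accurate} if, in every round, the score
of the option drawn exceeds the maximal score minus $K$. A given round violates
this condition with probability at most $Me^{-L}$. By (\ref{L}), a run is accurate
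with probability at least $0.99$. In an accurate run:
\begin{itemize}
\item[(A1)] every option drawn has score greater than $-K$;
\item[(A2)] if the null option is drawn, then all the scores in that round are
less than $K$.
\end{itemize}
The next two lemmas show that the number of rounds is large enough for the null
option to be drawn at every stage.

\begin{lemma}\label{cover}
In an accurate run, for every cell $p$, each element of $F_X(p)$ meets at $p+S$ a
marker whose cell is $\preceq p$.
\end{lemma}
\begin{proof}
We prove the following stronger statement by induction on $\tau$: \emph{at the end
of stage $\tau$ of the first phase, for every cell $p$ of that stage, each element
of $F_X(p+a_\tau)$ meets at $p+b_\tau$ a marker whose cell is $\preceq p$.}

Suppose that $(p,z)$ is drawn during stage $\tau$. By (A1), at that moment
\begin{equation}\label{far}
\kappa(p,z)>b_\tau-2K>b_{\tau-1}.
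\end{equation}
Choose a vertex $v$ in the component $z$. The position of $z$ is
$\preceq p+a_{\tau-1}\preceq p+b_{\tau-1}$, so $g(v)-a_{\tau-1}\preceq p$.

We claim that $g(v)-a_{\tau-1}\in\bx(p)$. Otherwise, by Lemma \ref{boxes},
$g(v)\preceq p'+a_{\tau-1}$ for a parent $p'$ of some stage $\tau'\le\tau-1$. As
$a_{\tau-1}\le a_{\tau'}$, the inductive hypothesis shows that $v$ meets at
$p'+b_{\tau'}\preceq p+b_{\tau-1}$ a marker whose cell is $\preceq p'\preceq p$.
Then $z$ meets this marker at $p+b_{\tau-1}$, contradicting (\ref{far}).

Moreover, two markers drawn with the same cell $p$ cannot contain the same vertex.
If they did, they would meet at $p+a_{\tau-1}$, and the later one would violate
(\ref{far}). By Lemma \ref{boxes}(iii), at most $nh^{k-1}<r_1$ markers are drawn
during stage $\tau$. So the null option is drawn in some round of this stage.

Suppose that, in that round, some $x\in F_X(p+a_\tau)$, with $p$ of stage $\tau$,
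meets at $p+b_\tau$ no marker with cell $\preceq p$. Let $z$ be the image of $x$
in $F_X(p+a_\tau+2K)$. Then $\delta(z)\ge2K$ and $\kappa(p,z)>b_\tau$, so $(p,z)$
has score $K$. This contradicts (A2). Markers are never removed, so the statement
still holds at the end of the stage.
\end{proof}

\begin{lemma}\label{join}
In an accurate run, the following hold.
\begin{itemize}
\item[(i)] For every link $(p,i,j)$, the markers $z_i,z_j$ meet at $p+c_0$.
\item[(ii)] For every cell $p$, if $z_i,z_j$ meet at $p+S$, then $i,j$ are joined
at $p$ at the end of the run.
\end{itemize}
\end{lemma}
\begin{proof}
Put $u_\tau=c_\tau+2K=c_{\tau-1}-S$. By (A1), if $(p,i,j)$ is drawn during stage
$\tau$, then $z_i$ and $z_j$ meet at $p+u_\tau$. This proves (i).

For (ii), we first transfer the edges of $X$ to the markers. By Lemma \ref{cover},
each vertex $v$ of $X$ meets some marker $z_{\iota(v)}$ at $g(v)+S$. For each
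marker $z_i$, choose a vertex $v_i$ in it. Consider the following \emph{auxiliary
pairs} of indices, of which there are at most $n+N$:
\begin{itemize}
\item the pair $\{\iota(v),\iota(w)\}$, with grade $g(e)$, for each edge $e=vw$ of
$X$;
\item the pair $\{i,\iota(v_i)\}$, with grade $q^i$, for each marker $z_i$.
\end{itemize}
They have two properties.
\begin{itemize}
\item[(a)] The two markers of an auxiliary pair of grade $\gamma$ meet at
$\gamma+S$.
\item[(b)] If $z_i,z_j$ meet at $q$, then $i,j$ are connected by a path of
auxiliary pairs of grades $\preceq q$.
\end{itemize}
Property (a) is clear. For (b), follow a path from $v_i$ to $v_j$ in $X_q$.

We now prove by induction on $\tau$: \emph{at the end of stage $\tau$ of the
second phase, for every cell $p$ of that stage, $i$ and $j$ are joined at $p$
whenever $z_i,z_j$ meet at $p+c_\tau$.} Since $c_\tau\ge S$, this implies (ii).

Fix a cell $p$ of stage $\tau$. Let $P(p)$ be the set of the auxiliary pairs whose
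grade $\gamma$ satisfies $\gamma-u_\tau\in\bx(p)$. Consider an auxiliary pair not
in $P(p)$, with grade $\gamma\preceq p+u_\tau$. By Lemma \ref{boxes},
$\gamma\preceq p'+u_\tau$ for a parent $p'$ of some stage $\tau'\le\tau-1$. By
(a), its two markers meet at $p'+c_{\tau-1}\preceq p'+c_{\tau'}$. By induction,
its two indices are joined at $p'$, and hence at $p$, before stage $\tau$ begins.

Contract each class of indices that are joined at $p$ when stage $\tau$ begins.
After this contraction, the links drawn with cell $p$ form a forest, because each
connects indices that were not yet joined at $p$. By (b) and the previous
paragraph, the ends of each of these links are connected by a path of pairs from
$P(p)$. So there are at most $|P(p)|$ such links. By Lemma \ref{boxes}(iii), at
most $(n+N)h^{k-1}<r_2$ links are drawn during stage $\tau$, and the null option
is drawn in some round.

If, in that round, two markers met at $p+c_\tau$ without their indices being
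joined at $p$, the corresponding option would have score at least $K$. This
contradicts (A2), and the induction is complete.
\end{proof}

\begin{prop}\label{complete}
In an accurate run, $X$ and $\tilde X$ are $c_0$-interleaved.
\end{prop}
\begin{proof}
By Lemma \ref{join}(i) and (\ref{position}), every link $(p,i,j)$ has
$p^i,p^j\preceq p+c_0$. So its edge has grade exactly $p+c_0$.

Both $X_p$ and $\tilde X_p$ are empty unless $p\succeq(1,\dots,1)$. For such
$p\in\R^k$, let $\bar p$ be the cell with coordinates
$\min\{\lfloor p_l\rfloor,\Delta\}$. Then $X_{p+s}=X_{\bar p+s}$ for every integer
$s\ge0$.

Let $x\in F_X(p)=F_X(\bar p)$. Say that $i$ \emph{represents} $x$ if
$p^i\preceq\bar p$ and $z_i$ meets $x$ at $\bar p+S$. A representative exists by
Lemma \ref{cover}. By Lemma \ref{join}(ii), any two representatives are joined at
$\bar p$, so they lie in the same component of $\tilde X_{p+c_0}$. Let $\alpha(x)$
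be this component. A representative of $x$ also represents all the images of $x$,
so $\alpha$ commutes with the maps induced by inclusion.

Let $\beta$ send the component of $i$ in $\tilde X_p$ to the component of
$X_{p+c_0}$ that contains $z_i$. This is well defined by (\ref{position}) and
Lemma \ref{join}(i), and it commutes with the maps induced by inclusion.

If $i$ represents $x\in F_X(p)$, then $\beta\alpha(x)$ is the component of
$X_{p+2c_0}$ containing $z_i$, and this component contains $x$. Conversely, let
$p^i\preceq p$, and let $x$ be the component of $X_{p+c_0}$ containing $z_i$. By
(\ref{position}), $i$ represents $x$. So $\alpha\beta$ sends the component of $i$
in $\tilde X_p$ to the component of $i$ in $\tilde X_{p+2c_0}$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $k$, such that the following hold for
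all integers $n,\Delta\ge2$ and $\sigma\ge1$ and all $X,Y\in\XX$, with
$\lambda=\log(n\Delta\sigma)$.
\begin{itemize}
\item[(i)] \emph{Conciseness.} $\tilde X$ has size at most $Cn\lambda^{2k}$. It
can be sampled, up to an error $\eta$ in total variation, in time polynomial in
$n$, $\Delta$, $\sigma$ and $\log(1/\eta)$.
\item[(ii)] \emph{Completeness.} With probability at least $0.99$,
$d_I(X,\tilde X)\le C\sigma\lambda^3$.
\item[(iii)] \emph{Stability.}
$H(\D_X^\sigma,\D_Y^\sigma)\le C\,\dfrac{\sqrt n\,\lambda^k}{\sigma}\;d_I(X,Y)$.
\end{itemize}
\end{theorem}
\begin{proof}
The size of $\tilde X$ is at most $R$. There are polynomially many rounds and
options. The scores are polynomially bounded integers, obtained by computing
connected components, and the probabilities can be approximated to any precision.
This gives (i).

Claim (ii) is Proposition \ref{complete}, since $c_0=O(m^2\sigma L)$.

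For (iii), let $d=d_I(X,Y)$. If $d<1/2$, the two laws coincide by Remark
\ref{discrete}. Otherwise apply Proposition \ref{stability} with
$\eps=\lfloor d\rfloor+1\le2d$.
\end{proof}

\begin{oss}\label{separate}
If $d_I(X,Y)>2C\sigma\lambda^3$, then no size graph is within $C\sigma\lambda^3$
of both $X$ and $Y$. By (ii), the total variation distance between $\D_X^\sigma$
and $\D_Y^\sigma$ is then at least $0.98$, and so is their Hellinger distance.
\end{oss}

\section{An example}\label{example}

We show that the factor $\sqrt n$ in Theorem \ref{main} is unavoidable, even for
stars. The computation is a form of the metric cotype inequality of Mendel and
Naor \cite{MN} for Hilbert spaces.

Let $n\ge128$, $\Delta\ge n^{3/2}$ and $\nu=\lfloor n/2\rfloor$. Let $w$ be the
largest multiple of $8$ not exceeding $\sqrt\nu$. Then $w\ge\sqrt\nu/2$, so
$w/4\ge\sqrt n/12$. For $a\in\Z/w$, let $|a|\in\{0,\dots,w/2\}$ be its distance
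from $0$.

For $x\in(\Z/w)^\nu$, let $X(x)\in\XX$ be the star with vertices $1,\dots,\nu$ and
centre $1$, graded as follows. All the coordinates of the grade of vertex $j$ are
equal to $1+(j-1)w+|x_j|$. All the coordinates of the grade of each edge are equal
to $(\nu+2)w$.

If $x-y\in\{-1,0,1\}^\nu$, then $d_I(X(x),X(y))\le1$. On the other hand, suppose
that $X(x)$ and $X(y)$ are $\eps$-interleaved with $\eps<w/4$. For $t\le\nu w$, no
edge is present at $(t,\dots,t)+2\eps$, so the interleaving maps are injective at
$(t,\dots,t)$. Counting vertices shows that the $j$-th grades of the two stars
differ by at most $\eps$. Hence
\begin{equation}\label{stars}
\big||x_j|-|y_j|\big|\ge w/4\ \text{ for some }j\quad\Longrightarrow\quad
d_I(X(x),X(y))\ge w/4.
\end{equation}

\begin{theorem}\label{lower}
Let $n\ge128$ and $\Delta\ge n^{3/2}$. For every map $\Phi$ from $\XX$ to a
Hilbert space, there are $X,Y,X',Y'\in\XX$ such that
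$$d_I(X,Y)\ge\frac{\sqrt n}{12},\qquad d_I(X',Y')\le1,\qquad
\|\Phi(X)-\Phi(Y)\|\le\sqrt6\,\|\Phi(X')-\Phi(Y')\|.$$
\end{theorem}
\begin{proof}
Put $f(x)=\Phi(X(x))$, and expand $f$ in Fourier series on $(\Z/w)^\nu$, after
complexifying if necessary. For a frequency $\zeta$, let $o(\zeta)$ be the number
of its odd coordinates. Let $x$ and $j$ be uniform. Let $\eta$ have independent
coordinates, equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. By
Parseval's identity,
\begin{align*}
A:=\mathbb E\,\big\|f(x+\tfrac w2e_j)-f(x)\big\|^2
&=\sum_\zeta\frac{4\,o(\zeta)}{\nu}\,\|\hat f(\zeta)\|^2,\\
B:=\mathbb E\,\|f(x+\eta)-f(x)\|^2
&=\sum_\zeta2\Big(1-\prod_j\cos^2\frac{\pi\zeta_j}{w}\Big)\|\hat f(\zeta)\|^2.
\end{align*}
If $\zeta_j$ is odd, then
$\cos^2(\pi\zeta_j/w)\le e^{-\pi^2/w^2}\le e^{-\pi^2/\nu}$. By concavity,
$$1-e^{-\pi^2o(\zeta)/\nu}\ge(1-e^{-\pi^2})\,\frac{o(\zeta)}{\nu}.$$
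Hence $A\le3B$.

Since $|a+w/2|=w/2-|a|$, the pair $x,\ x+\frac w2e_j$ satisfies the hypothesis of
(\ref{stars}) whenever $|x_j|\le w/8$ or $|x_j|\ge3w/8$. This happens with
probability at least $1/2$. So one such pair has images at squared distance at
most $2A\le6B$. Finally, some pair $x,\ x+\eta$ has images at squared distance at
least $B$.
\end{proof}

\begin{oss}
Apply Theorem \ref{lower} to the square root of the law of an arbitrary random
descriptor, and note that $\sqrt6/4<0.98$. If inputs at distance at most $1$ have
laws at Hellinger distance at most $1/4$, then one sample cannot determine the
input to within $\sqrt n/25$ with probability $0.99$. Theorem \ref{main} achieves
$\tilde O(\sqrt n)$ under the same condition.
\end{oss}

\section{Links with Euclidean embeddings and zero knowledge}\label{links}

The \emph{Euclidean distortion} of $(\XX,d_I)$ is the infimum of the numbers $D$
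for which some map $\Phi$ into a Hilbert space satisfies
$$d_I(X,Y)\le\|\Phi(X)-\Phi(Y)\|\le D\,d_I(X,Y)\qquad\text{for all }X,Y\in\XX.$$

\begin{theorem}\label{hilbert}
The Euclidean distortion of $(\XX,d_I)$ is
$O\big(\sqrt n\,\log^{k+7/2}(n\Delta)\big)$. For $n\ge128$ and
$\Delta\ge n^{3/2}$, it is at least $\sqrt n/30$.
\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{lower}, since $12\sqrt6<30$.

For the upper bound, choose orthonormal vectors $e_{[X]}$ indexed by the
isomorphism classes of persistent sets, and put
$$\Phi(X)=e_{[X]}\ \oplus\bigoplus_{\sigma=1,2,4,\dots,\ \sigma\le\Delta}
\sigma\sqrt{\D_X^\sigma}.$$
Let $d=d_I(X,Y)$. If $d=0$, then $\Phi(X)=\Phi(Y)$. Otherwise $d\ge1/2$, and
Theorem \ref{main}(iii) gives
$$\|\Phi(X)-\Phi(Y)\|=O\big(\sqrt n\,\log^{k+1/2}(n\Delta)\big)\,d.$$

Choose $\Lambda\ge1$ with $\Lambda=O(\log^3(n\Delta))$, such that the bound in
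Theorem \ref{main}(ii) is at most $\sigma\Lambda$ for every $\sigma\le\Delta$. If
$0<d\le2\Lambda$, the first summand gives
$\|\Phi(X)-\Phi(Y)\|\ge\sqrt2\ge d/(2\Lambda)$. If $d>2\Lambda$, let $\sigma$ be
the largest power of $2$ with $2\sigma\Lambda<d$. Then
$d/(4\Lambda)\le\sigma\le\Delta$, and Remark \ref{separate} gives
$$\|\Phi(X)-\Phi(Y)\|\ge0.98\,\sigma\ge\frac d{5\Lambda}.$$
So $5\Lambda\Phi$ is the required embedding.
\end{proof}

For the second consequence, no bound on the grades is needed. The
\emph{$\gamma$-gap problem} for a distance asks, given two objects of size at most
$n$ and a rational $\eps>0$, to distinguish distance at most $\eps$ from distance
greater than $\gamma(n)\eps$. Every algorithm with approximation ratio $\gamma$
solves this problem. We use two known facts.
\begin{itemize}
\item Given two circuits, the problem of deciding whether their output laws have
total variation distance at most $1/3$ or at least $2/3$ belongs to the class SZK
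of promise problems with statistical zero-knowledge proofs. This class is closed
under complement and under many-one reductions, and it is contained in
$\mathrm{AM}\cap\mathrm{coAM}$ (see \cite{SV}).
\item If a promise problem in coAM is NP-hard under many-one reductions, then
$\mathrm{coNP}\subseteq\mathrm{AM}$, and the polynomial hierarchy collapses
\cite{BHZ}.
\end{itemize}

\begin{theorem}\label{szk}
For every fixed $k$, there is $\gamma(n)=O(\sqrt n\,\log^{k+3}n)$ such that the
$\gamma$-gap problem for the interleaving distance between connected size graphs
with rational grades belongs to $\mathrm{SZK}$. Hence it is not NP-hard under
many-one reductions, unless the polynomial hierarchy collapses.
\end{theorem}
\begin{proof}
Instances of bounded size can be solved directly by Lemma \ref{criterion}, so we
assume that $n$ is large. Rescale so that $\eps=1$, and round all the coordinates
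of all the grades up to integers. Each graph moves by at most $1$. We must now
distinguish graphs that are $4$-interleaved from graphs that are not
$(\gamma-2)$-interleaved.

In each coordinate, list the values that occur in $X$ or in $Y$. Shorten to $n^2$
every gap between consecutive values that exceeds $n^2$, and translate so that the
least value is $1$. The conditions of Lemma \ref{criterion} for an
$\eps'$-interleaving depend only on which inequalities $s\le s'+\eps'$ and
$s\le s'+2\eps'$ hold between these values. If $2\eps'<n^2$, the truth of these
inequalities is unchanged. As $2\gamma<n^2$, we may therefore assume that
$X,Y\in\mathcal X(n,2n^3)$.

By Theorem \ref{main}(iii), we can choose $\sigma=O(\sqrt n\log^kn)$ so that
$d_I(X,Y)\le4$ implies $H(\D_X^\sigma,\D_Y^\sigma)\le1/4$. Choose $\gamma$ so that
$\gamma-2>2C\sigma\lambda^3$. Here $\lambda=O(\log n)$, so $\gamma$ has the
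required order. By Remark \ref{separate}, the total variation distance between
$\D_X^\sigma$ and $\D_Y^\sigma$ is at most $1/4$ in the first case and at least
$0.98$ in the second. By Theorem \ref{main}(i), we can construct in polynomial
time circuits that sample these laws up to an error of $0.01$.
\end{proof}

A merge tree with $\ell$ leaves is the persistent set of a size graph with $k=1$,
$\ell$ vertices and $\ell-1$ edges. So Theorem \ref{szk} applies to merge trees,
with $\gamma=O(\sqrt n\log^4n)$. It also has a consequence for the
Gromov--Hausdorff distance $d_{GH}$.

\begin{cor}\label{trees}
For metric trees with at most $n$ vertices and rational edge lengths, the
$\gamma$-gap problem for $d_{GH}$ belongs to $\mathrm{coAM}$ for some
$\gamma=O(\sqrt n\log^4n)$. If all the edges have unit length, it belongs to
$\mathrm{coAM}$ for some $\gamma=O(n^{1/3}\log^4n)$.
\end{cor}
\begin{proof}
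For a vertex $u$ of a metric tree $T$, let $T^u$ be the merge tree of the function
$-\operatorname{dist}(u,\cdot)$. Agarwal et al.\ \cite[Section 4]{AFNSW} prove
that
$$\tfrac12\,d_{GH}(T_1,T_2)\le\min_{u,v}d_I(T_1^u,T_2^v)\le14\,d_{GH}(T_1,T_2),$$
where $u$ and $v$ range over the vertices. So, at the price of a factor $28$ in
the gap, it suffices to certify that each of at most $n^2$ pairs of merge trees is
far apart. Running the amplified coAM protocols of Theorem \ref{szk} in parallel
proves the first claim.

Now let the edges have unit length, and consider one such pair, with threshold
$\eps$. If $\eps<1/2$, then by Remark \ref{discrete} the problem is tree
isomorphism, which can be solved in polynomial time. Otherwise put
$s=\lceil n^{1/3}\rceil\eps$, and replace the persistent set $F$ of each tree by
$$F^s(t)=\operatorname{image}\big(F(t-s)\to F(t)\big).$$
Interleavings restrict to these subsets, so the distance does not increase. Since
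$F$ and $F^s$ are $s$-interleaved, the distance decreases by at most $2s$. If the
merge tree $F^s$ has more than one leaf, then its leaves lie above edge-disjoint
paths of length $s$ in the original tree. Hence it has at most
$\max\{1,n/s\}=O(n^{2/3})$ leaves. Applying Theorem \ref{szk} to the new trees
gives the gap $O(n^{1/3}\log^4n)+2\lceil n^{1/3}\rceil$.
\end{proof}

\section{Conclusions and future work}\label{concl}

We have shown that passing from size functions to the full system of connected
components does not force us to give up concise and stable descriptors. The ratio
between the scale at which such a descriptor is complete and the scale at which it
is stable is $\sqrt n$, up to logarithmic factors, for every fixed number of
parameters. Several questions are left open.

\begin{itemize}
\item \textbf{The limit of NP-hardness.} Our descriptor is optimal among those
computed from one input at a time. A protocol that examines both inputs might do
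better, so the exponent $1/2$ in Theorem \ref{szk} may not be the last word. For
Euclidean lattices, the analogous exponent has recently been shown by Song to be
sharp (see \cite{Gao}).
\item \textbf{Higher homology.} Our proof uses the fact that each round has
polynomially many options. For persistence modules the natural options are
vectors, and there are too many of them.
\item \textbf{Reeb graphs and the natural pseudo-distance.} Level sets of a scalar
function $\varphi$ are sublevel sets of $(\varphi,-\varphi)$. However, a long edge
of a Reeb graph then requires many vertices in a size graph. Removing this loss
would be a first step towards extending Theorem \ref{main} to the natural
pseudo-distance on surfaces.
\item \textbf{Dependence on $k$.} The dyadic boxes cost a factor
$\log^k(n\Delta)$. We do not know whether a dependence polynomial in $k$ is
possible.
\end{itemize}

\begin{thebibliography}{99}

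\bibitem{AFNSW} P.~K. Agarwal, K.~Fox, A.~Nath, A.~Sidiropoulos, Y.~Wang,
\emph{Computing the Gromov--Hausdorff distance for metric trees}, ACM Trans.
Algorithms 14 (2018), Article 24; arXiv:1509.05751.

\bibitem{BG} D.~Bate, A.~L. Garcia Pulido, \emph{Bi-Lipschitz embeddings of the
space of unordered $m$-tuples with a partial transportation metric}, Math. Ann.
390 (2024).

\bibitem{BBK} H.~B. Bjerkevik, M.~B. Botnan, M.~Kerber, \emph{Computing the
interleaving distance is NP-hard}, Found. Comput. Math. 20 (2020), 1237--1271.

\bibitem{BHZ} R.~Boppana, J.~H{\aa}stad, S.~Zachos, \emph{Does co-NP have short
interactive proofs?}, Inform. Process. Lett. 25 (1987), 127--132.

\bibitem{CZ} G.~Carlsson, A.~Zomorodian, \emph{The theory of multidimensional
persistence}, Discrete Comput. Geom. 42 (2009), 71--93.

\bibitem{CB} M.~Carri\`ere, U.~Bauer, \emph{On the metric distortion of embedding
persistence diagrams into separable Hilbert spaces}, Proc. SoCG 2019.

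\bibitem{CFL} A.~Cerri, P.~Frosini, C.~Landi, \emph{Stability in multidimensional
Size Theory}, arXiv:cs/0608009 (2006).

\bibitem{CSS} T.-H.~H. Chan, E.~Shi, D.~Song, \emph{Private and continual release
of statistics}, ACM Trans. Inf. Syst. Secur. 14 (2011).

\bibitem{DNPR} C.~Dwork, M.~Naor, T.~Pitassi, G.~Rothblum, \emph{Differential
privacy under continual observation}, Proc. STOC 2010.

\bibitem{DRV} C.~Dwork, G.~Rothblum, S.~Vadhan, \emph{Boosting and differential
privacy}, Proc. FOCS 2010.

\bibitem{FM} P.~Frosini, M.~Mulazzani, \emph{Size homotopy groups for computation
of natural size distances}, Bull. Belg. Math. Soc. 6 (1999), 455--464.

\bibitem{FP} P.~Frosini, M.~Pittore, \emph{New methods for reducing size graphs},
Int. J. Comput. Math. 70 (1999), 505--517.

\bibitem{Gao} S.~Gao, \emph{Mathematics and efficiency of Song's CVP hardness
reduction}, arXiv:2610.39211 (2026).

\bibitem{GG} O.~Goldreich, S.~Goldwasser, \emph{On the limits of
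nonapproximability of lattice problems}, J. Comput. System Sci. 60 (2000),
540--563.

\bibitem{GMW} O.~Goldreich, S.~Micali, A.~Wigderson, \emph{Proofs that yield
nothing but their validity, or all languages in NP have zero-knowledge proof
systems}, J. ACM 38 (1991).

\bibitem{HT} R.~Hlad\'ik, J.~T\v{e}tek, \emph{Near-universally-optimal
differentially private minimum spanning trees}, arXiv:2404.15035 (2024).

\bibitem{KLO} M.~Kerber, M.~Lesnick, S.~Oudot, \emph{Exact computation of the
matching distance on 2-parameter persistence modules}, Proc. SoCG 2019.

\bibitem{Lan} C.~Landi, \emph{The rank invariant stability via interleavings}, in
Research in Computational Topology, Springer, 2018, 1--10.

\bibitem{Les} M.~Lesnick, \emph{The theory of the interleaving distance on
multidimensional persistence modules}, Found. Comput. Math. 15 (2015), 613--650.

\bibitem{MT} F.~McSherry, K.~Talwar, \emph{Mechanism design via differential
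privacy}, Proc. FOCS 2007.

\bibitem{MN} M.~Mendel, A.~Naor, \emph{Metric cotype}, Ann. of Math. 168 (2008),
247--298.

\bibitem{MV} A.~Mitra, \v{Z}.~Virk, \emph{The space of persistence diagrams on $n$
points coarsely embeds into Hilbert space}, Proc. Amer. Math. Soc. 149 (2021),
2693--2703.

\bibitem{MBW} D.~Morozov, K.~Beketayev, G.~Weber, \emph{Interleaving distance
between merge trees}, TopoInVis 2013.

\bibitem{Pin} R.~Pinot, \emph{Minimum spanning tree release under differential
privacy constraints}, arXiv:1801.06423 (2018).

\bibitem{SV} A.~Sahai, S.~Vadhan, \emph{A complete problem for statistical zero
knowledge}, J. ACM 50 (2003), 196--249.

\end{thebibliography}

\end{document}
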